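\documentclass[aps,pra,twocolumn,floatfix]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Hearing the Chiral Charges and Berry Curvature of a Weyl Circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chiral charge of a Weyl point is a property of the Bloch states around it~\cite{armitage}. In a Weyl circuit it has been measured, together with the Berry curvature, by recording the amplitude and phase of those states on every site~\cite{lu}. Here we prove that the band frequencies suffice, up to one unavoidable sign. Our hypothesis is an explicit nondegeneracy condition on one model that reproduces the dispersion. It holds for the circuit of Ref.~\cite{lu}, and for almost every choice of couplings within a given range. Any finite-range lattice that shares a piece of one band with this model, \emph{whatever its range and number of orbitals}, has the same Chern numbers up to a common integer factor. The factor is $\pm1$ if a Weyl point remains twofold. When the band count and range also agree, the Berry curvature is fixed throughout the Brillouin zone, and so are the Fermi arcs. For nearest-neighbor circuits we give an explicit inversion with error bounds. Band topology thus becomes accessible to probes that resolve only energy and momentum.
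\end{abstract}

\maketitle

Measuring the geometry of Bloch states is a goal shared by experiments on solids, cold atoms and meta-materials. Weyl systems are a natural target, because their band touchings are quantized monopoles of Berry curvature~\cite{armitage}. Their conical dispersion is visible in photoemission~\cite{xu} and angle-resolved transmission~\cite{linglu}, but cones of opposite chirality have identical spectra. Charge and curvature have therefore been sought in the eigenstates.

Lu \emph{et al.}~\cite{lu} measured the complex response of an $8\times8\times8$ circuit on both sublattices, and obtained the curvature and four unit charges by interpolating the resulting spin texture. Related methods reconstruct the admittance matrix of a circuit~\cite{helbig} or the Bloch states of atomic and photonic lattices~\cite{flaschner,asapanna}. Recent work needs less direct access to the states. It uses polarization-dependent intensities~\cite{kang,kim,huang}, or the band shifts caused by a designed perturbation together with crystal symmetry~\cite{hwang}. The Bloch vector can also be related to energy gradients, once the momentum dependence of the Hamiltonian is known~\cite{liu}. Each of these methods uses information beyond the unperturbed band energies.

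What the energies alone determine is an old question. Momentum-dependent changes of basis alter the couplings while preserving every frequency~\cite{leigh}. On the other hand, generic potentials on certain fixed lattices are determined by their spectra~\cite{gkt,saburova}, and a generic linear combination of three or more matrices is determined, up to finitely many conjugacy classes, by its characteristic polynomial~\cite{rv}. These results prescribe the size and form of the unknown operator. To our knowledge, none determines chiral charges when the range and the number of orbitals are unknown.

We show that in three dimensions the dispersion does determine them. For finite-range couplings, all bands continue into a single complex surface of dimension three, the Bloch variety, and the Bloch states form an algebraic line bundle on it. Under our hypothesis the only such bundles are the powers of one bundle, so the charges of all Weyl points are tied together. We then classify the Hamiltonians with a given dispersion, and recover the curvature from frequencies on the momentum grid of Ref.~\cite{lu}. The work is theoretical, and we report no measurements or simulations.

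\section{Modeling a Weyl Circuit}

The modes of a periodic network of capacitors and inductors obey $H(\bm k)v=E\,S(\bm k)v$, where $H$ is the capacitance matrix, $S$ is the inverse inductance matrix, and $E\propto1/\omega^2$. We call $(H,S)$ a \emph{finite-range system} if both matrices are Hermitian trigonometric polynomials in three momenta and $S(\bm k)$ is positive definite. Tight-binding models with overlaps have the same form. If the inductors are purely on-site we may rescale to $S=1$, which leaves an $N\times N$ \emph{Hamiltonian}
\begin{equation}
H=\sum_{\bm r\in\ZZ^3}t_{\bm r}z^{\bm r},\qquad z_j=e^{ik_j},\quad t_{-\bm r}=t_{\bm r}^\dagger .
\end{equation}
A \emph{Weyl point} is a touching of exactly two bands whose splitting grows linearly in every direction.

Let $P$ be the convex hull of the vectors $\bm r$ with $t_{\bm r}\ne0$, assumed three-dimensional. For each face $F$ of $P$ (a vertex, an edge, a facet or $P$ itself), let $H_F$ keep only the terms with $\bm r\in F$. We call $H$ \emph{regular} if, for every $F$, the equations
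\begin{equation}\label{eq:reg}
\begin{gathered}
(E-H_F)v=0,\qquad w(E-H_F)=0,\\
wv=0,\qquad w\,(\partial_{k_j}H_F)\,v=0\quad(j=1,2,3)
\end{gathered}
\end{equation}
have no solution with complex $\bm k$ and $E$, a nonzero column $v$ and a nonzero row $w$. This is a finite algebraic test, and it allows Weyl points. For given $P$ and $N$, almost every Hamiltonian passes it, as does almost every reciprocal circuit (real $t_{\bm r}$). Sparsely wired models must be tested individually.

The circuit of Ref.~\cite{lu} realizes the $\pi$-flux cubic lattice~\cite{dubcek}. With $E=1/(L_0C_0\omega^2)$, where $L_0$ and $C_0$ are its component values, it has
\begin{equation}\label{eq:model}
H=3-\bm h\cdot\bm\sigma,\qquad \bm h=(\cos k_x,-\sin k_y,\cos k_z).
\end{equation}
We use the cubic zone, which covers the physical zone twice, so the four Weyl points appear as eight. This model is regular, and so is every small change of its couplings (see SI~\ref{SI:regular}).

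\section{Hearing Bulk Topology}

We say that a system $(H',S')$ \emph{shares a band} with $H$ if some band $E_n(\bm k)$ of $H$ is a nondegenerate eigenvalue of $(H',S')$ throughout an open set of real momenta, however small. One may think of $H$ as a fit to the data and of $(H',S')$ as the unknown device. Our main result is the following (see SI~\ref{SI:bundles} and~\ref{SI:proof}).

\medskip
\noindent\textbf{Theorem.} \emph{Let $H$ be a regular $N$-band Hamiltonian with at least one Weyl point. Let $(H',S')$ be a finite-range system, of any size and range, that shares a band with $H$.}

\emph{(a) Every band of $H$ is an eigenvalue of $(H',S')$ at every $\bm k$. There is a single integer $m$ such that the Chern numbers satisfy}
\begin{equation}\label{eq:main}
C'_n(\Sigma)=m\,C_n(\Sigma)
\end{equation}
\emph{for every band $n$ of $H$ and every closed oriented surface $\Sigma$ in the zone on which that band is nondegenerate in both systems. If some Weyl point of $H$ is an exactly twofold degeneracy of $(H',S')$, then $m=\pm1$.}

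\emph{(b) If $H'$ is an $N$-band Hamiltonian ($S'=1$), then $H'=UHU^\dagger$ or $H'=UH^TU^\dagger$, where $U(\bm k)$ is a unitary trigonometric polynomial.}

\emph{(c) If in addition the couplings of $H'$ lie in $P$, then $U$ can be taken constant.}
\medskip

Taking $\Sigma$ to be a small sphere in part (a) gives the chiral charges. An exact regular fit therefore has the correct relative chiralities, even if it uses the wrong couplings and omits orbitals. Part (b) says that the local changes of basis of Ref.~\cite{leigh}, with transposition, exhaust the ambiguity at fixed band count. In case (c) the Berry curvature satisfies $\bm\Omega'(\bm k)=\pm\bm\Omega(\bm k)$, and the quantum metrics coincide. The sign cannot be heard, since $H^T$ has the spectrum of $H$ and the opposite curvature. The chirality of any one Weyl point fixes it.

Eq.~\eqref{eq:main} is far more restrictive than the requirement that the charges sum to zero~\cite{nn}. For the four nodes of Ref.~\cite{lu}, neutrality and time reversal together already fix the relative signs, but the theorem needs no symmetry and applies to any number of nodes. For instance, replacing $\bm k$ by $R\bm k$ in Eq.~\eqref{eq:model}, with $R$ a positive integer, gives a regular model with $8R^3$ Weyl points. All $\binom{8R^3}{4R^3}$ neutral assignments of unit charges occur, with exactly this dispersion, among two-band models whose couplings decay faster than any power. Only \emph{two} occur at finite range. Regularity cannot be dropped either, and every integer $m$ is attained once extra orbitals are allowed (see SI~\ref{SI:sharp}).

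Finite data suffice when the range is bounded. If the couplings of two $N$-band Hamiltonians lie in $[-R,R]^3$, agreement of their spectra on an $L^3$ grid with $L\ge2NR+1$ implies agreement everywhere. The conclusion about Chern numbers also survives sufficiently small errors on this grid (see SI~\ref{SI:grid}).

\section{Reconstructing the Berry Curvature}

For a two-band device with nearest-neighbor couplings on the cubic lattice, the inversion can be written down. Put $\bm q=(k_x,k_y+\pi/2,k_z)$ and
\begin{align*}
\phi&=(\cos q_1,\cos q_2,\cos q_3)^T,\\
\psi&=(1,\sin q_1,\sin q_2,\sin q_3)^T .
\end{align*}
The device has $H=h_0-\bm h\cdot\bm\sigma$, with $\bm h$ an unknown real linear function of $\phi$ and $\psi$. The data are the squared half-splittings $f=(E_+-E_-)^2/4=|\bm h|^2$.

Let $\langle\cdot\rangle$ be the average over the grid $\bm q\in(\pi/4)\ZZ^3$, which is contained in the momenta sampled in Ref.~\cite{lu}. Form a $3\times3$ matrix $A$ and a $3\times4$ matrix $B$:
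\begin{equation}\label{eq:AB}
\begin{aligned}
A_{ij}&=2\langle f\cos q_i\cos q_j\rangle\quad(i\ne j),\\
A_{jj}&=4\langle f\cos2q_j\rangle,\qquad B_{i0}=\langle f\cos q_i\rangle,\\
B_{ij}&=2(1+\delta_{ij})\langle f\cos q_i\sin q_j\rangle .
\end{aligned}
\end{equation}
The nominal circuit has $A=1$ and $B=0$. We call $(A,B)$ \emph{admissible} if $A\ge2/3$ and $\|B\|\le1/3$. For admissible data the three equations
\begin{equation}\label{eq:fix}
x_j=b_j^TG^{-1}b_j,\qquad G=A+\diag(x_1,x_2,x_3),
\end{equation}
where $b_j$ is column $j$ of $B$, have a unique nonnegative solution. Iteration from $x=0$ finds it, reducing the error at least fourfold per step. Then, for some constant orthogonal matrix $O$,
\begin{equation}\label{eq:inv}
\bm h=O\,\bigl(G^{1/2}\phi+G^{-1/2}B\psi\bigr)
\end{equation}
at every momentum (see SI~\ref{SI:inversion}). The curvatures of the two bands,
\begin{equation}
\Omega_a=\pm\tfrac14\epsilon_{abc}\,\bm h\cdot(\partial_b\bm h\times\partial_c\bm h)/|\bm h|^3,
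\end{equation}
depend on $O$ only through its determinant. They are obtained exactly, with no interpolation.

The inversion is stable. Suppose the measured $f$ has root-mean-square error at most $\eta$, and that the true and measured data are both admissible. Let $\tilde{\bm h}$ be the bracket in Eq.~\eqref{eq:inv}, computed from the measured data. Then, everywhere in the zone,
\begin{equation}\label{eq:err}
|\bm h-O\tilde{\bm h}|\le8\eta,\qquad |\partial_a(\bm h-O\tilde{\bm h})|\le4\eta .
\end{equation}
The charge inside any surface on which $|\tilde{\bm h}|>8\eta$ is thus certified, up to the common sign. Ref.~\cite{lu} reports a quality factor of $136$. If every frequency of the nominal circuit were misread by as much as half a linewidth, one part in $272$, we would have $\eta<0.055$. This is small enough to certify all the charges (see SI~\ref{SI:numbers}).

\section{Hearing Surface States}

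Bulk frequencies also constrain the surface. Part (a) fixes the charges, and with them the net number of arcs that must end at each projected Weyl point~\cite{armitage}. In case (c) the entire surface spectrum is fixed. Consider a slab made by keeping whole unit cells and deleting the couplings that leave it. A constant $U$ acts within each cell, so it commutes with this truncation. Transposition replaces $t_{\bm r}$ by $t_{\bm r}^T=t_{-\bm r}^*$. This is inversion combined with complex conjugation, which preserves surface momentum and exchanges the two faces. The Fermi arcs are therefore determined in shape and connectivity, up to the choice of which face is the top.

In conclusion, the dispersion of a regular Weyl circuit determines its chiral charges up to a common sign, with no knowledge of the coupling range. When the range and band count are known, it determines the Berry curvature and Fermi arcs too. Momentum resolution is still required, but spin resolution and eigenstate phases are not. The results assume a periodic lattice, and our error bound is explicit only for the nearest-neighbor family. Extensions to disordered lattices, and explicit tolerances at longer range, remain open.

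\section{Methods}

We use three established ideas. Finite-range couplings make Bloch bundles algebraic~\cite{read}. Determinantal representations of a hypersurface are encoded in their kernel or cokernel sheaves~\cite{beauville,kv}. Bloch varieties and their eigenvector sheaves have toric compactifications~\cite{fs,ss}. Our regularity condition is a matrix version of Khovanskii's nondegeneracy condition~\cite{khovanskii}.

The main external input is the following Lefschetz theorem (Ref.~\cite{gm}, Part~II, Sec.~1.2). \emph{Let $Z$ be a smooth connected complex variety of dimension $d$, let $\varphi:Z\to\PP^M$ be a morphism with finite fibers, and let $\Lambda$ be a generic linear subspace of codimension $c$. Then the pair $(Z,\varphi^{-1}\Lambda)$ is $(d-c)$-connected.} In our application $d-c$ is the dimension of the lattice. Three dimensions are the fewest for which the theorem determines the second cohomology, where Chern classes lie.

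\onecolumngrid
\renewcommand\appendixname{Supplement}
\appendix
\clearpage
{\centering\Huge Supplementary Information\par}

\section{REGULAR HAMILTONIANS}
\label{SI:regular}

Fix $P=-P$ and $N\ge2$. In this supplement and the next, the $t_{\bm r}$ with $\bm r\in P$ may be arbitrary complex matrices. Write $\TT=(\CC^*)^3$ for the complexified zone, and define
\[
Z=\TT\times\CC\times\PP^{N-1},\qquad
Y_F=\{(z,E,[v])\in Z:\ (E-H_F(z))v=0\},\qquad Y=Y_P .
\]
A row $w$ solves Eq.~\eqref{eq:reg} exactly when it annihilates the differential of $(E-H_F)v$ with respect to $(v,E,\bm k)$. Regularity thus says that each $Y_F$ is cut out transversally. In particular each $Y_F$ is smooth of dimension three.

\subsection{Compactification}

Choose a smooth projective toric variety $V\supset\TT$ whose fan refines the normal fan of $P$. The monomials $z^{\bm r}$ with $\bm r\in P$ are sections of a line bundle $\mathcal O(P)$ on $V$. Let $\bar Z$ be the product of the total space of this bundle with $\PP^{N-1}$. The boundary $\bar Z\setminus Z$ is a divisor with normal crossings.

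Each maximal cone of the fan selects a vertex $\bm r_0$ of $P$. It also gives a chart $\CC^3\subset V$, with coordinates $y$, in which $\TT=(\CC^*)^3$. In this chart the eigenvalue equation reads
\begin{equation}\label{eq:chart}
\bigl(e-z^{-\bm r_0}H\bigr)v=0,\qquad e=z^{-\bm r_0}E,
\end{equation}
and $z^{-\bm r_0}H$ is a polynomial in $y$. These equations define $\bar Y\subset\bar Z$. Since $e$ is an eigenvalue, it is locally bounded, so $\bar Y$ is compact and hence projective.

Each torus orbit of $V$ corresponds to a face $F$, and on that orbit only the terms of $H_F$ survive in Eq.~\eqref{eq:chart}. Regularity is therefore equivalent to transversality on every stratum of $\bar Z$. For regular $H$, the variety $\bar Y$ is smooth and $\bar Y\setminus Y$ is a normal-crossing divisor.

The family of all $\bar Y$ is proper over the space of coefficients, and failure of transversality is a closed algebraic condition. Regular coefficients thus form a Zariski-open set, which is connected. By Ehresmann's theorem with a normal-crossing boundary, the family is locally trivial over this set, compatibly with the strata.

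\subsection{Almost every circuit is regular}

Consider the complex linear space defined by $t_{-\bm r}=t_{\bm r}^T$. A proper face $F$ is disjoint from $-F$, so its coefficients are unconstrained, and varying them changes $H_F(z)v$ by an arbitrary vector. For $F=P$ the same is achieved by varying the symmetric matrix $t_0$. By Sard's theorem, almost every member of this space is regular.

Reciprocal circuits are the real points of this space, so they are Zariski dense in it. Likewise, Hermitian Hamiltonians are Zariski dense among all coefficients. In both classes, the irregular members lie in a proper real algebraic subset.

\subsection{The $\pi$-flux circuit}

Up to a shift and sign of $E$, Eq.~\eqref{eq:model} is $H=\sum_j\sigma_j\cos q_j$, and $P$ is an octahedron. Suppose Eq.~\eqref{eq:reg} has a solution. The matrix $vw$ has rank one and zero trace. Hence $vw=\bm a\cdot\bm\sigma$ with $\bm a\ne0$ and $\bm a\cdot\bm a=0$.

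On a proper face, $H_F=\frac12\sum_{j\in J}\sigma_je^{\pm iq_j}$ for some nonempty set $J$. If $J$ has one element, $H_F$ has distinct eigenvalues, which excludes $wv=0$. Otherwise the derivative conditions give $a_j=0$ for at least two indices, and $\bm a\cdot\bm a=0$ forces $\bm a=0$.

For $F=P$, the matrix $vw$ commutes with $H$, so $\cos q_j=\lambda a_j$ for some $\lambda$. The derivative conditions give $a_j\sin q_j=0$. Each $\cos q_j$ is therefore $0$ or $\pm1$. Since $\sum_j\cos^2q_j=\lambda^2\,\bm a\cdot\bm a=0$, all three vanish. Then every $\sin q_j\ne0$, and again $\bm a=0$.

The model is therefore regular. Eq.~\eqref{eq:reg} shows that the substitution $\bm k\to R\bm k$ preserves regularity.

\section{LINE BUNDLES ON THE BLOCH VARIETY}
\label{SI:bundles}

Let $H$ be regular. Let $\mathcal L$ be the line bundle on $\bar Y$ whose fiber is the line $\CC v$. Over real momenta it is the usual Bloch bundle.

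\subsection{Topology of $Y$}

Map $Z$ to projective space using the coordinates $z^{\bm r}v_b$ and $Ev_b$, for $\bm r\in P\cap\ZZ^3$ and $1\le b\le N$. The image point determines $[v]$, the ratios of the $z^{\bm r}$, and $E/z^{\bm r}$. Because $P$ is three-dimensional, the map has finite fibers.

A generic linear section of codimension $N$ has equations $(EK-\sum t_{\bm r}z^{\bm r})v=0$ with $K$ invertible. Multiplying by $K^{-1}$ shows that it is the variety $Y$ of a generic $H$. Since $\dim Z=N+3$, the Lefschetz theorem makes the pair $(Z,Y)$ $3$-connected. Local triviality extends this from generic to \emph{all} regular $H$. So $Y$ is connected, and
\begin{equation}\label{eq:coh}
H^1(Y,\ZZ)=H^1(\TT,\ZZ),\qquad
H^2(Y,\ZZ)=H^2(\TT,\ZZ)\oplus\ZZ\,c_1(\mathcal L).
\end{equation}

For a facet $F$, apply the same argument with $\TT$ replaced by the two-dimensional orbit belonging to the normal ray of $F$. It shows that the corresponding stratum of $\bar Y$ is connected. The variety $Y_F$ is a $\CC^*$-bundle over that stratum, so it is connected too. Being smooth, $Y$ and these $Y_F$ are irreducible.

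\subsection{The characteristic polynomial}

Write $p_F=\det(E-H_F)$ and $p=p_P$. The Bloch variety is $X=\{p=0\}\subset\TT\times\CC$. Let $X_1\subset X$ be the set where $E-H$ has a one-dimensional kernel.

\medskip
\noindent\textbf{Lemma 1.} \emph{The polynomial $p$, and $p_F$ for each facet $F$, are irreducible over the field $\CC(z)$. The set $X_1$ is the smooth locus of $X$ and is isomorphic to an open subset of $Y$. Moreover $\dim(X\setminus X_1)\le1$.}

\smallskip
\noindent\emph{Proof.} The threefold $X$ is the image of the irreducible threefold $Y$, so $p$ is a power of an irreducible polynomial. Over $X\setminus X_1$ the fibers of $Y\to X$ have positive dimension. The preimage of this set is therefore a proper closed subset of $Y$, which gives $\dim(X\setminus X_1)\le1$.

Near a point of $X_1$, row and column operations reduce $E-H$ to $\diag(1,\dots,1,p)$. This identifies $Y$ locally with $\{p=0\}$, and transversality gives $dp\ne0$ there. The power is thus one. Where the kernel is larger, the adjugate of $E-H$ vanishes, so $dp=0$.

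Since $p$ is monic in $E$, Gauss's lemma gives irreducibility over $\CC(z)$. The same argument applies to $p_F$. $\square$

\subsection{All line bundles are powers of $\mathcal L$}

\noindent\textbf{Lemma 2.} \emph{Every algebraic line bundle on a nonempty Zariski-open subset of $Y$ is isomorphic to the restriction of $\mathcal L^m$ for some $m\in\ZZ$. Every nowhere-vanishing regular function on $Y$ has the form $c\,z^{\bm\nu}$.}

\smallskip
\noindent\emph{Proof.} At the origin of the chart~\eqref{eq:chart}, the matrix $z^{-\bm r_0}H$ equals $t_{\bm r_0}$. Its eigenvalues are simple, because a multiple eigenvalue has left and right eigenvectors with $wv=0$, which would solve Eq.~\eqref{eq:reg} for this vertex. Following one eigenvalue holomorphically gives a polydisc $\Delta\subset\bar Y$ with coordinates $y$. The set $\Delta^*=\Delta\cap Y$ is a product of three punctured discs, and its projection to $\TT$ is a homotopy equivalence.

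A cohomology class of positive degree on $\bar Y$ vanishes on $\Delta$, hence on $\Delta^*$. We obtain the following fact:
\begin{center}
$(*)$\quad a nonzero class of positive degree pulled back from $\TT$ to $Y$ does not extend to $\bar Y$.
\end{center}
The restriction $H^1(\bar Y,\CC)\to H^1(Y,\CC)$ is injective, since the boundary has real codimension two. By Eq.~\eqref{eq:coh} and $(*)$, $H^1(\bar Y,\CC)=0$. Hodge theory then gives $H^1(\bar Y,\mathcal O)=0$. A line bundle on $\bar Y$ is therefore determined by its integral Chern class.

Now let $\mathcal M$ be a line bundle on an open subset of $Y$. Taking the closure of a divisor extends it to the smooth variety $\bar Y$. By Eq.~\eqref{eq:coh} there is an $m$ for which $c_1(\mathcal M\otimes\mathcal L^{-m})$ restricts on $Y$ to a class pulled back from $\TT$. By $(*)$ that class is zero.

The kernel of $H^2(\bar Y,\ZZ)\to H^2(Y,\ZZ)$ is generated by the components of the boundary divisor. Hence $\mathcal M\otimes\mathcal L^{-m}$ is the bundle of a divisor supported on the boundary, and it is trivial on $Y$.

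Finally, let $g$ be regular and nowhere zero on $Y$. By Eq.~\eqref{eq:coh}, its winding numbers equal those of some monomial $z^{\bm\nu}$. Then $g/z^{\bm\nu}$ has no zero or pole along any boundary component, so it is constant on $\bar Y$. $\square$

\section{PROOF OF THE THEOREM}
\label{SI:proof}

\subsection{Chiral charges: part (a)}

Let $p'=\det(ES'-H')$. On an open set of real momenta, $p$ and $p'$ have a common root $E$. Their resultant vanishes on that set, and hence identically. By Lemma~1, $p$ divides $p'$. Every band of $H$ is therefore an eigenvalue of $(H',S')$ at every momentum.

Let $X'\subset X_1$ be the set where $ES'-H'$ has a one-dimensional kernel. It is Zariski open, and it is nonempty because the shared band is nondegenerate and $X$ is irreducible. The kernels form an algebraic line bundle $\mathcal L'$ on $X'$. By Lemma~2,
\begin{equation}\label{eq:power}
\mathcal L'\cong\mathcal L^m\quad\text{on }X'.
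\end{equation}
If band $n$ is nondegenerate on $\Sigma$ in both systems, the map $\bm k\mapsto(z,E_n(\bm k))$ sends $\Sigma$ into $X'$. It pulls $\mathcal L$ and $\mathcal L'$ back to the two Bloch bundles. Evaluating Chern classes gives Eq.~\eqref{eq:main}.

Suppose a Weyl point of $H$ at $\bm k_0$ is exactly twofold in $(H',S')$. Project $S'^{-1/2}H'S'^{-1/2}$ onto the two bands that meet there. In a smooth orthonormal frame this gives $h_0'+\bm h'\cdot\bm\sigma$. Near $\bm k_0$, its eigenvalues must be the two Weyl bands of $H$. So $|\bm h'|$ vanishes at $\bm k_0$ and grows linearly in every direction, and the Jacobian of $\bm h'$ is nonsingular. Both systems then have Chern number $\pm1$ on a small sphere about $\bm k_0$, which gives $m=\pm1$.

\subsection{Equal band count: part (b)}

Now $p$ and $p'$ are monic of the same degree, so $p'=p$. All multiplicities agree, and $m=\pm1$. Transposing $H'$ conjugates its eigenvectors at real momenta and so reverses $m$. We may therefore assume $m=1$. On $X_1$ we have $dp\ne0$, so the kernel of $E-H'$ is one-dimensional there. Thus $X'=X_1$.

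The cokernel of $E-H$ on $\CC[z^{\pm1},E]^N$ is the module $\CC[z^{\pm1}]^N$, with $E$ acting as $H(z)$. On $X_1$ this cokernel is a line bundle, and the adjugate of $E-H$ maps it isomorphically onto $\mathcal L$. The same holds for $H'$ and $\mathcal L'$. By Eq.~\eqref{eq:power}, the two cokernels are isomorphic on $X_1$.

Remove from $\TT$ the projection of $X\setminus X_1$, a closed set of dimension at most one. Over the remainder, the isomorphism of cokernels is an invertible regular matrix $W(z)$ with
\[
WH=H'W .
\]
Both $W$ and $W^{-1}$ extend across the removed set, since it has codimension at least two. They are thus Laurent polynomial matrices.

Let $W^\sharp$ be the Laurent polynomial matrix that equals $W^\dagger$ at real momenta. Hermiticity gives $HW^\sharp=W^\sharp H'$, so $W^\sharp W$ commutes with $H$. It preserves the line $\CC v$ over $X_1$, and by continuity over all of $Y$. Its eigenvalue on that line is a nowhere-vanishing regular function, which equals $c\,z^{\bm\nu}$ by Lemma~2.

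For generic $z$ the eigenvectors of $H$ span $\CC^N$, so $W^\sharp W=c\,z^{\bm\nu}$. Positivity at real momenta forces $\bm\nu=0$ and $c>0$. Then $U=W/\sqrt c$ is unitary, and $H'=UHU^\dagger$. Undoing the transposition, if one was made, gives the second alternative.

\subsection{Equal range: part (c)}

Let $\bm u$ be the outward normal of a facet $F$, and assign to $z^{\bm r}$ the degree $\bm u\cdot\bm r$. Let $U_{\rm top}\ne0$ be the part of $U$ of highest degree. The couplings of $H'$ lie in $P$, so the highest-degree terms of $UH=H'U$ give
\[
U_{\rm top}H_F=H'_FU_{\rm top}.
\]
The kernel of $U_{\rm top}$ in $\CC(z)^N$ is thus a proper subspace invariant under $H_F$. Since $p_F$ is irreducible, this kernel is zero.

It follows that $(U^\sharp)_{\rm top}U_{\rm top}\ne0$. The degree of this product is the largest minus the smallest value of $\bm u\cdot\bm r$ among the monomials of $U$. As $U^\sharp U=1$, that difference is zero. The facet normals span $\mathbb R^3$, so $U$ contains a single monomial. Hence $U=z^{\bm\nu}U_0$ with $U_0$ a constant unitary matrix, and the scalar factor cancels in $UHU^\dagger$. $\square$

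\subsection{Finite grids and small errors}
\label{SI:grid}

Let $H$ be as in the theorem, and restrict to $N$-band Hamiltonians with couplings in $[-R,R]^3\supset P$. The coefficients of their characteristic polynomials have degree at most $NR$ in each $z_j^{\pm1}$. They are therefore determined by their values on a uniform $L^3$ grid with $L\ge2NR+1$.

Fix finitely many pairs $(n,\Sigma)$ with band $n$ of $H$ nondegenerate on $\Sigma$. We claim that there is an $\varepsilon>0$ with the following property. If the ordered energies of $H'$ are within $\varepsilon$ of those of $H$ on the grid, then the numbers $C_n'(\Sigma)$ are defined and equal $C_n(\Sigma)$ up to a common sign.

Otherwise, take counterexamples with $\varepsilon\to0$. They are bounded on the grid, so their couplings are bounded and a subsequence converges. The limit has the spectrum of $H$ and obeys Eq.~\eqref{eq:main} with $m=\pm1$. Nondegeneracy on $\Sigma$ and the Chern numbers persist under small perturbations, which is a contradiction.

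\section{SHARPNESS OF THE HYPOTHESES}
\label{SI:sharp}

\subsection{Every integer $m$ occurs}

For integers $\alpha,\beta\ge0$, not both zero, take the tensor product of $\alpha+\beta$ copies of $\CC^N$. Let $H'$ be the average of $\alpha+\beta$ operators: $H$ acting on each of the first $\alpha$ factors, and $H^T$ acting on each of the rest. Its top eigenvalue is the top band of $H$, and is nondegenerate wherever that band is. The eigenvector is $v^{\otimes\alpha}\otimes\bar v^{\otimes\beta}$, so $m=\alpha-\beta$.

\subsection{Regularity is needed}

Let $g_1=\cos k_x-i\sin k_y$ and $g_2=\cos k_y-i\sin k_x$. Consider the two models with $h_z=\cos k_z$ and
\[
h_x+ih_y=g_1g_2\qquad\text{or}\qquad h_x+ih_y=g_1\bar g_2 .
\]
Both have real couplings, and their spectra are identical. The zeros of $g_1$ and $g_2$ are simple and disjoint, so each model has sixteen Weyl points. The charges agree at the eight points with $g_1=0$ and are opposite at the eight with $g_2=0$. No common factor relates them.

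\subsection{Finite range is needed}

Take the model~\eqref{eq:model} with $\bm k\to R\bm k$, and assign signs $\chi'_j$ of zero sum to its Weyl points. On a small punctured ball about each point set $\hat{\bm n}=\pm\bm h/|\bm h|$, choosing the sign that gives degree $\chi_j'$. The only obstruction to extending $\hat{\bm n}$ over the rest of the zone, as a smooth map to the sphere, is the total degree. This vanishes.

The vector $\bm h'=|\bm h|\hat{\bm n}$ equals $\pm\bm h$ near each Weyl point, so it is smooth everywhere. Its couplings decay faster than any power. It has the dispersion of $\bm h$ and the charges $\chi_j'$.

Truncating the Fourier series of $\bm h'$ gives finite-range models with these charges inside the balls and with nearly the same dispersion. Some bound on the range is therefore indispensable when the data are inexact.

\section{NEAREST-NEIGHBOR INVERSION}
\label{SI:inversion}

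\subsection{Exact data}

Write $\bm h=M_c\phi+M_s\psi$, and let $\bm s_0,\dots,\bm s_3$ be the columns of $M_s$. Then
\[
f=\phi^TM_c^TM_c\,\phi+2\phi^TM_c^TM_s\,\psi+\psi^TM_s^TM_s\,\psi .
\]
The grid averages in Eq.~\eqref{eq:AB} equal averages over the whole zone, because no frequency exceeds four. They give
\[
B=M_c^TM_s,\qquad M_c^TM_c=A+\diag(x),\qquad x_j=|\bm s_j|^2 .
\]
For admissible data, $G=M_c^TM_c\ge2/3$. The polar decomposition gives $M_c=OG^{1/2}$, and then $M_s=OG^{-1/2}B$. This proves Eq.~\eqref{eq:inv}, and shows that $x$ solves Eq.~\eqref{eq:fix}.

For any admissible pair and any $x\ge0$, the vectors $\xi_j=G^{-1}b_j$ satisfy $|\xi_j|\le1/2$. Changing $x$ to $x'\ge0$ changes the right side of Eq.~\eqref{eq:fix} by $\xi_j^T\diag(x-x')\,\xi_j'$. The iteration is thus a contraction of the nonnegative orthant, with constant $1/4$ in the maximum norm.

\subsection{Inexact data}

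The functions that multiply $f$ in Eq.~\eqref{eq:AB} are orthogonal on the grid. Bessel's inequality therefore bounds the errors in Frobenius norm, and hence in operator norm:
\begin{equation}\label{eq:bessel}
\tfrac18\|\delta A\|^2+\tfrac12\|\delta B\|^2\le\eta^2 .
\end{equation}
In particular, the true data are guaranteed to be admissible if the measured data satisfy
\begin{equation}\label{eq:margin}
\tilde A\ge\tfrac23+\sqrt8\,\eta,\qquad \|\tilde B\|\le\tfrac13-\sqrt2\,\eta .
\end{equation}

The admissible set is convex. Join the true and measured data by a straight segment, parametrized by $[0,1]$, and let a dot denote the derivative along it. The fixed point is differentiable by the implicit function theorem, and
\[
\dot x_j=2\xi_j\cdot\dot b_j-\xi_j^T\dot G\,\xi_j .
\]
Hence $\|\dot G\|\le\|\delta A\|+\|\delta B\|+\frac14\|\dot G\|$. Eq.~\eqref{eq:bessel} gives $\|\delta A\|+\|\delta B\|\le\sqrt{10}\,\eta$, so $\|\dot G\|\le\frac43\sqrt{10}\,\eta$.

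Put $Q=G^{1/2}\ge\sqrt{2/3}$. The equation $Q\dot Q+\dot QQ=\dot G$ gives
\[
\|\dot Q\|\le\frac{\|\dot G\|}{2\sqrt{2/3}}\le\sqrt{\tfrac{20}3}\,\eta .
\]
Using $\|Q^{-1}\|^2\le3/2$ and $\|B\|\le1/3$, we also find
\[
\bigl\|(Q^{-1}B)^{\textstyle\cdot}\bigr\|\le\tfrac12\|\dot Q\|+\sqrt{\tfrac32}\,\|\delta B\|\le\Bigl(\sqrt{\tfrac53}+\sqrt3\Bigr)\eta .
\]
The squares of these two bounds sum to $(\frac{34}3+2\sqrt5)\eta^2\le16\eta^2$. The $3\times7$ matrix $(Q,\,Q^{-1}B)$ therefore changes by at most $4\eta$ in operator norm along the segment. The vector $(\phi,\psi)$ has length $2$, and each of its partial derivatives has length $1$. This proves Eq.~\eqref{eq:err}.

On a surface where $|\tilde{\bm h}|>8\eta$, the straight homotopy from $O\tilde{\bm h}$ to $\bm h$ never vanishes. The enclosed charges therefore agree up to the factor $\det O$.

\subsection{Tolerance for the nominal circuit}
\label{SI:numbers}

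A relative frequency error of at most $1/272$ gives a relative error in $E$ of at most $\rho=(272/271)^2-1<0.0074$. Since $E_++E_-=6$, the error in $|\bm h|$ is at most $3\rho$, and $|\delta f|\le6\rho|\bm h|+9\rho^2$. With $\langle|\bm h|^2\rangle=3/2$, the root-mean-square error is at most
\[
6\rho\sqrt{3/2}+9\rho^2<0.055 .
\]
Take $\eta=0.055$. Eq.~\eqref{eq:bessel} gives $\tilde A\ge0.84$ and $\|\tilde B\|\le0.08$, so the test~\eqref{eq:margin} is passed.

The planes $q_j=0,\pi$ divide the cubic zone into eight cells, each containing one Weyl point. On these planes $|\bm h|\ge1$, so $|\tilde{\bm h}|\ge1-8\eta=0.56>8\eta$. The charge in every cell is thus certified from the measured frequencies, up to the common sign.

\end{document}
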